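\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\DF}{DF}
\newcommand{\ddc}{dd^c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\title{Stability along a divisor on manifolds without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the K-energy of a compact K\"ahler manifold dominates the sum of the K-energies of the pieces obtained by cutting it along a smooth divisor. For a class of manifolds with finite automorphism group, occurring in every dimension $n\geq 2$, this gives a computable necessary and sufficient condition for the existence of a constant scalar curvature K\"ahler metric: an explicit polynomial must be positive on an interval. In the unstable case we determine the optimal destabiliser. It has the form that Donaldson predicted for toric varieties.
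\end{abstract}
\maketitle

\section{Introduction}

A K\"ahler class on a manifold without holomorphic vector fields contains a constant scalar curvature K\"ahler (cscK) metric exactly when its K-energy is coercive \cite{BDL20,CC}. For polarised manifolds this is now known to be equivalent to uniform K-stability \cite{Tru}, although not to K-stability \cite{Liu}. These theorems do not by themselves decide whether a given class is stable.

Exact answers have mostly come from symmetry, as for toric varieties \cite{Don02} and projective bundles \cite{ACGT,JY}. For instance, Sektnan \cite{Sek} computed which weights make a quadrilateral stable when two of its edges have weight $0$. Without symmetry there are sufficient conditions, such as solvability of the J-equation \cite{SW,Che}. There are also necessary ones, such as the slope stability of Ross--Thomas \cite{RT,PR}. In general a gap remains between the two.

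The weight $0$ enters through Donaldson's description of unstable toric varieties \cite[Sect.~7]{Don02}. He proposed that the moment polytope should split into semistable pieces, with weight $0$ along the cuts, together with regions where a circle collapses. Sz\'ekelyhidi found such a splitting when the optimal destabiliser is piecewise linear \cite{Sze08}, and worked it out on a ruled surface \cite{Sze09}. In \cite{Sek} strictly semistable quadrilaterals are split into two stable pieces.

The aim of this article is to carry out such a splitting when there is no group action, and to use it to close the gap. The general results are in section \ref{statement}. The following case has purely numerical hypotheses.

\begin{thm}\label{main}
Let $X$ be a projective manifold of dimension $n\geq2$ and $D\subset X$ a smooth connected divisor. Suppose that $K_D$ is ample and numerically equivalent to $-kD|_D$ for some $k>0$, and that $K_X-3n(k+1)D$ is ample. For $0<s<k$ the class $\Omega=K_X+(1+s)D$ is ample. Put $\bar S=-nK_X\cdot\Omega^{n-1}/\Omega^n$, $z_0=1-s/k$ and
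\[
p_s(z)=z_0^{n-1}(z-z_0)-k\int_{z_0}^z(z-\zeta)(n-1+\bar S\zeta)\zeta^{n-2}d\zeta .
\]
\begin{enumerate}
\item $\Omega$ contains a cscK metric if and only if $p_s>0$ on $(z_0,1]$. This holds for $s$ near $0$ and fails for $s$ near $k$.
\item Suppose $s$ is rational and $p_s$ takes a negative value in $(z_0,1]$. Then the supremum of $-\DF(\mathcal X)/\|\mathcal X\|$ over all test configurations is computed by the order of vanishing along $D$, weighted by a convex function $b_*$. There are $0<x_1\leq x_2<s$ such that $b_*$ is affine on $[0,x_1]$, equals $\bar S+(n-1)/(z_0+x/k)$ on $[x_1,x_2]$, and is constant on $[x_2,\infty)$. The piece $(X,D,\Omega-x_2D)$ with weight $0$ along $D$ is semistable. For $s$ near $k$ one has $x_1<x_2$.
\end{enumerate}
\end{thm}

For example, take a hypersurface of degree $N$ in $\mathbb P^{n+1}$ whose only singularity is an ordinary point of multiplicity $d\geq n+2$. Let $X$ be its blow-up at that point and $D$ the exceptional divisor. Then $K_X=(N-n-2)H-(d-n)D$ and $k=d-n-1$, and the theorem applies once $N>d+2+3n(d-n)$. When $k\leq n-1$, the numerical condition for the J-equation fails along $D$ for every $s\in(0,k)$. I know of no earlier example in dimension at least three, with finite automorphism group and not built from products, in which a boundary of the set of cscK classes inside the K\"ahler cone has been located exactly.

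The main step is the inequality of theorem \ref{split}. It bounds the K-energy of an arbitrary potential from below by three things: the K-energy of a piece with weight $0$, the K-energy of $D$, and a functional of one convex function of one variable.

The substitute for the moment map is the family of envelopes with prescribed Lelong number along $D$. This family and its geodesic rays are due to Ross--Witt Nystr\"om \cite{RWN14,RWN17}, and its degeneration to the normal bundle was studied by Witt Nystr\"om \cite{WN}. We combine it with the convexity theorem of Berman--Berndtsson \cite{BB}. The inequality may be compared with the adjunction method of Abban--Zhuang for Fano varieties \cite{AZ}. The one-dimensional problem defining $b_*$ follows \cite{Sze09}. Our corollary \ref{wall} is a counterpart, for a reducible limit, of the results of Ortu--Sektnan near a smooth cscK limit \cite{OS}.

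We only treat divisors whose normal bundle is proportional to the restricted K\"ahler class. We do not prove that cscK or minimising metrics converge to complete metrics on the pieces.

Section \ref{background} collects the results we quote, and section \ref{statement} states the general theorems. The splitting inequality is proved in section \ref{splitting}. We deduce the existence criterion in section \ref{stable} and treat unstable classes in section \ref{unstable}.

\section{Background}\label{background}

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n=m+1\geq2$, and $D$ is a smooth connected divisor. We write $L^{[j]}=L^j/j!$. We normalise $\ddc$ so that curvature forms represent Chern classes. Let $s_D$ be a section defining $D$ and choose a Hermitian metric with $t=-\log|s_D|^2\geq1$. Then $\ddc t=\Theta-[D]$, where $\Theta$ is the curvature form.

\subsection{The energy pairing}
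Consider pairs $L_i=(\theta_i,u_i)$ consisting of a closed real $(1,1)$-form and a difference of continuous quasi-psh functions. The energy pairing $L_0\cdots L_n$ is the symmetric multilinear form which vanishes when all $u_i=0$ and satisfies
\[
(0,u)\cdot L_1\cdots L_n=\int_X u\bigwedge_{i=1}^n(\theta_i+\ddc u_i);
\]
see \cite[Sect.~1]{BJ}. This formula also makes sense for $u=t$, and
\begin{equation}\label{restrict}
(\Theta,-t)\cdot L_1\cdots L_n=L_1|_D\cdots L_n|_D-\int_Xt\,\theta_1\wedge\dots\wedge\theta_n .
\end{equation}
Indeed, both sides agree when all $u_i=0$ and have the same variation in each $u_i$.

Let $\alpha$ be K\"ahler, $u$ continuous and $\alpha$-psh, and $L=(\alpha,u)$. Put
\[
\mu_u=(\alpha+\ddc u)^{[n]},\qquad E(u)=L^{[n+1]},\qquad J(u)=[\alpha]^{[n]}\sup u-E(u).
\]

\subsection{The K-energy with a weight}
Fix a smooth volume form $dV$ and put $\nu=dV/|s_D|^2$. Let $\theta\in c_1(K_X+D)$ be the curvature form determined by $\nu$. Let $\nu_D$ be the residue of $\nu$, a volume form on $D$ with Ricci form $-\theta|_D$. Write $\Ent(\mu|\nu)=\int\log(\mu/\nu)d\mu$. For a constant $\bar S$, set
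\[
\cP(L)=(\theta,0)\cdot L^{[n]}+\bar SL^{[n+1]},\qquad \cM(L)=\Ent(\mu_u|\nu)+\cP(L).
\]
For $\beta\in[0,1]$, the \emph{K-energy with weight $\beta$} is
\begin{equation}\label{Mbeta}
M_\beta(u)=\cM(L)-\beta(L|_D)^{[n]},\qquad\text{with }\ \bar S=-\frac{[\theta-\beta\Theta]\cdot[\alpha]^{[m]}}{[\alpha]^{[n]}} .
\end{equation}
By \eqref{restrict} this is, up to an additive constant, the log K-energy for cone angle $2\pi\beta$. In particular $M_1$ is the usual K-energy.

We call $M_\beta$ \emph{coercive} if $M_\beta\geq\epsilon J-C$ on smooth K\"ahler potentials for some $\epsilon>0$. We call it \emph{semistable} if $M_\beta\geq-\epsilon J-C_\epsilon$ for every $\epsilon>0$. We use the following facts.
\begin{enumerate}
\item[(a)] If $M_1$ is coercive, the class contains a cscK metric \cite{CC}. The converse holds when no non-zero holomorphic vector field has a zero \cite{BDL20}.
\item[(b)] $M_1$ is convex along weak geodesics and lower semicontinuous under uniform convergence. A lower bound for it on smooth potentials extends to continuous ones \cite{BB,BDL17}. Since $E$ is affine along geodesics and $(L|_D)^{[n]}$ is convex, $\cM$ is also convex and lower semicontinuous, for every $\bar S$.
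\item[(c)] If $M_0\geq\epsilon J-C$ on continuous potentials, then such a bound holds in all nearby K\"ahler classes, with a common slope \cite[Sect.~5]{BJ}.
\end{enumerate}

\subsection{Envelopes}\label{envelopes}
For $h$ smooth, let $P_\alpha(h)$ be the largest $\alpha$-psh function below $h$. It is continuous, and $\ddc P_\alpha(h)$ is bounded in terms of $\alpha$ and $\ddc h$. Its Monge--Amp\`ere measure is $(\alpha+\ddc h)^{[n]}$ restricted to $\{P_\alpha(h)=h\}$ \cite{Ber}. The derivative of $E\circ P_\alpha$ at $h$ is this measure \cite{BBo}.

The same holds if $h$ is smooth on $X\setminus D$ and tends to $+\infty$ along $D$. This is because truncating $h$ at a high level does not change the envelope.

\subsection{Test configurations}\label{tcs}
Let $d_2$ be the path distance on K\"ahler potentials for the metric $\int\dot\varphi^2d\mu_\varphi$. One has $J(\varphi)\leq C(1+d_2(0,\varphi))$.

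Let $\mathcal X$ be a test configuration for a rational class, normalised so that its weights have mean $0$. There is a path of K\"ahler potentials $\varphi_r$ with
\[
\lim_{r\to\infty} M_1(\varphi_r)/r\leq\DF(\mathcal X),\qquad\lim_{r\to\infty} d_2(0,\varphi_r)/r=\|\mathcal X\|,
\]
see \cite{BHJ,His}. We normalise $\DF$ so that equality holds in the first relation when $\mathcal X$ is normal with reduced central fibre. Put
\[
\Upsilon=\max\Big\{0,\ \sup_{\|\mathcal X\|>0}\frac{-\DF(\mathcal X)}{\|\mathcal X\|}\Big\}.
\]
This is Donaldson's lower bound for the Calabi functional \cite{Don05}; see also \cite{Xia}.

\section{Statement of the general results}\label{statement}

Fix a K\"ahler class $\Omega$, a weight $\beta\in[0,1]$ and numbers $0<c<Y$. We assume the following.
\begin{enumerate}
\item[(A)] The classes $\Omega_x=\Omega-xD$ are K\"ahler for $0\leq x\leq Y$, and their restrictions to $D$ are multiples of one another.
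\item[(B)] The K-energy of $(D,\Omega|_D)$ is bounded below.
\end{enumerate}
The proportionality in (A) is automatic if $h^{1,1}(D)=1$. Condition (B) holds if $D$ is cscK.

Let $\bar S$ be as in \eqref{Mbeta} for the class $\Omega$. This value is used in $\cM$ and $\cP$ from now on. Put
\[
W(x)=\Omega_x^{[n]},\qquad V(x)=\Omega_x^{[m]}\cdot D=-W'(x),\qquad I=\int_c^Y(x-c)V(x)dx .
\]
Let $S_D(x)=-K_D\cdot(\Omega_x|_D)^{[m-1]}/V(x)$ be the average scalar curvature of $D$. Let $\bar S_x=-[\theta]\cdot\Omega_x^{[m]}/W(x)$ be the average scalar curvature of $\Omega_x$ with weight $0$. The \emph{slope polynomial} $\sigma$ is defined by
\[
\sigma(0)=0,\qquad\sigma'(0)=\beta V(0),\qquad\sigma''=(S_D-\bar S)V .
\]
Up to normalisation, $\sigma(x)$ is the Donaldson--Futaki invariant of the deformation to the normal cone of $D$ with parameter $x$. Comparing derivatives and values at $0$ gives
\begin{equation}\label{sigmaprime}
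\sigma'(x)=(\bar S-\bar S_x)W(x).
\end{equation}

Let $M^c$ be the K-energy of $\Omega_c$ with weight $0$. Let $\delta(c)$ be the supremum of the $\delta$ for which $M^c\geq\delta J-C$ on continuous potentials, for some $C$.

\begin{defn}
A function $g\in C^1[0,c]$ is \emph{admissible} if
\[
g'(c)\geq0\qquad\text{and}\qquad\frac{g'(c)}{W(c)}+\frac{\max\{g(c),0\}}{I}<\delta(c).
\]
\end{defn}

\begin{thm}\label{criterion}
Assume \textnormal{(A)}, \textnormal{(B)} and that $\sigma$ is admissible.
\begin{enumerate}
\item If $\sigma\geq0$ on $[0,c]$, then $M_\beta$ is semistable.
\item $M_\beta$ is coercive if and only if $\sigma(x)\geq\epsilon x^2$ on $[0,c]$ for some $\epsilon>0$. When $\beta>0$ this means that $\sigma>0$ on $(0,c]$.
\end{enumerate}
\end{thm}

For the unstable case take $\beta=1$. Let $\mathcal C$ be the cone of continuous convex functions on $[0,\infty)$ that are constant on $[c,\infty)$. They are non-increasing. Let $\|\cdot\|$ be the $L^2$ norm for the measure $V\,dx|_{[0,c]}+W(c)\delta_c$. Put
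\begin{equation}\label{calL}
\cL(b)=V(0)b(0)+\int_0^c\sigma''b\,dx-\sigma'(c)b(c)=\int_{(0,c]}\sigma\,db' .
\end{equation}
We show in section \ref{unstable} that $\cL(b)+\frac12\|b\|^2$ has a unique minimiser $b_*\in\mathcal C$. Define $\sigma_*$ to have the same Cauchy data at $0$ as $\sigma$, and $\sigma_*''=\sigma''+b_*V$.

\begin{thm}\label{optimal}
Assume \textnormal{(A)}, \textnormal{(B)}, that $\beta=1$ and that $\sigma_*$ is admissible.
\begin{enumerate}
\item For all $\epsilon>0$ we have $M_1(\varphi)\geq-(\|b_*\|+\epsilon)d_2(0,\varphi)-C_\epsilon$.
\item If $\Omega$ is rational, then $\Upsilon=\|b_*\|$.
\item If $b_*\neq0$, then the largest zero $x_2$ of $\sigma_*$ in $[0,c]$ is positive, and the K-energy of $\Omega_{x_2}$ with weight $0$ is semistable.
\end{enumerate}
\end{thm}

Admissibility is automatic near a class that splits into stable pieces.

\begin{cor}\label{wall}
Let $\beta=1$. Suppose that $\Omega$ satisfies \textnormal{(A)} and \textnormal{(B)}. Suppose also that for some $c_0\in(0,Y)$ we have
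\[
\sigma>0\text{ on }(0,c_0),\qquad\sigma(c_0)=\sigma'(c_0)=0<\sigma''(c_0),\qquad\delta(c_0)>0 .
\]
Then there is a $c>c_0$ such that theorems \ref{criterion} and \ref{optimal} apply to every class near $\Omega$ that satisfies \textnormal{(A)} and \textnormal{(B)}.
\end{cor}

\section{Splitting the K-energy}\label{splitting}

A K\"ahler form on $D$ in the restriction of a K\"ahler class extends to a K\"ahler form in that class \cite{CGZ}. We may therefore choose the Hermitian metric and $\alpha_0\in\Omega$ so that the forms $\alpha_x=\alpha_0-x\Theta$ are K\"ahler for $x$ near $[0,Y]$, with $\alpha_x|_D=\lambda(x)\omega_D$ for an affine function $\lambda$.

Let $\varphi$ be a smooth K\"ahler potential for $\alpha_0$, and put $\mu=\mu_\varphi$. Constants $C$ and terms $O(\cdot)$ are independent of $\varphi$. A subscript $\varphi$ allows dependence on $\varphi$, locally uniformly in $x>0$.

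\subsection{The profile of a potential}
Put
\[
v_x=P_{\alpha_x}(\varphi+xt),\qquad T_x=\alpha_x+\ddc v_x,\qquad\psi_x=v_x|_D,\qquad K_x=\{v_x=\varphi+xt\},
\]
and let $L_x=(\alpha_x,v_x)$ and $\ell_x=L_x|_D$.

The function $v_x-xt$ is the largest $\alpha_0$-psh function below $\varphi$ with Lelong number at least $x$ along $D$. So it decreases in $x$, as does $K_x$. For $x>0$ the set $K_x$ is compact in $X\setminus D$, the form $T_x$ is $O_\varphi(1)$, and $T_x^{[n]}=1_{K_x}\mu$. Thus $\mu(K_x)=W(x)$.

Taking convex combinations of competitors shows that $v_x$ is concave in $x$. It is therefore locally Lipschitz in $x>0$ for the uniform norm. Concavity and Hartogs' lemma give $v_x\to\varphi$ uniformly as $x\to0$. Define
\[
a(x)=-\ell_x^{[n]}/V(x),\qquad\cE(x)=-L_x^{[n+1]} .
\]
For a toric manifold, $a(x)$ is the mean of the symplectic potential on a slice of the polytope, up to a bounded term.

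Let $\psi_x'$ be the left derivative in $x$, and put
\[
B_x(h)=\psi_x+h\psi_x'-\psi_{x+h}\geq0,\qquad\pi_x=(T_x|_D)^{[m]}/V(x).
\]

\begin{lem}\label{convex}
The function $a$ is convex. For each $x>0$ there is a $q(x)\in\partial a(x)$ with
\[
\int_DB_x(h)\,d\pi_x\leq a(x+h)-a(x)-hq(x).
\]
\end{lem}
\begin{proof}
Let $e(\lambda,\psi)=(\lambda\omega_D,\psi)^{[n]}/[\lambda\omega_D]^{[m]}=\lambda\,e(1,\psi/\lambda)$. The Monge--Amp\`ere energy $e(1,\cdot)$ is concave, so $e$ is jointly concave. At $(\lambda(x),\psi_x)$ its derivative in $\psi$ is $\pi_x$. Since $a(x)=-e(\lambda(x),\psi_x)$, there is a number $q_0$ such that
\[
a(x+h)\geq a(x)+hq_0-\int_D(\psi_{x+h}-\psi_x)d\pi_x .
\]
This is the stated inequality with $q=q_0-\int\psi'_xd\pi_x$. As $B_x\geq0$, the graph of $a$ has a supporting line at every interior point.
\end{proof}

\begin{lem}\label{energy}
For $0\leq x<x'\leq Y$ we have $\cE(x)=\cE(x')+\int_x^{x'}aV+O(1)$.
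\end{lem}
\begin{proof}
Let $x>0$ and $\eta=x'-x$. Then $L_x-L_{x'}=\eta(\Theta,-t)+(0,\gamma)$, where $\gamma=v_x-v_{x'}+\eta t\geq0$.

As $\eta\to0$, the quotient $\gamma/\eta$ decreases in $L^2$ to a function that vanishes on $\bigcup_{y>x}K_y$. This set has full measure for $T_x^n$. The forms $T_x^j\wedge T_{x'}^{n-j}$ are bounded and converge weakly to $T_x^n$. So $\gamma$ contributes $o(\eta)$ to $L_x^{[n+1]}-L_{x'}^{[n+1]}$.

By \eqref{restrict}, the locally Lipschitz function $\cE$ has right derivative $-aV-\int t\,\alpha_x^{[n]}$. We integrate, using continuity at $0$.
\end{proof}

\subsection{Geodesic rays}
Fix $0<x<x'=x+\eta$. For $r\geq0$, put
\[
\Phi_r=\max_{x\leq y\leq x'}\big(v_y-(y-x)t+(y-x')r\big).
\]
These are continuous $\alpha_x$-psh functions, with $\Phi_0=v_x$ and $\Phi_r|_D=\psi_x-\eta r$. Let $C_\varphi$ be a Lipschitz constant for $y\mapsto v_y$. Then
\begin{equation}\label{zones}
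\Phi_r=v_{x'}-\eta t\ \text{ on }\{t\leq r-C_\varphi\},\qquad\Phi_r=v_x-\eta r\ \text{ on }\{t\geq r+C_\varphi\}.
\end{equation}

The path $\Phi_r$ is a weak geodesic ray \cite{RWN14}. We recall the reason. Let $\Psi\geq\Phi$ be a subgeodesic ray with $\Psi_0=v_x$ and $\Psi_r\leq-\eta\min\{t,r\}+\text{const}$. By Kiselman's minimum principle, $\inf_r(\Psi_r-(y-x')r)$ is $\alpha_x$-psh. It lies below $v_x$. Taking $r=t$ shows that its Lelong number along $D$ is at least $y-x$. So it lies below $v_y-(y-x)t$. Since $\Psi_r$ is convex in $r$ with slopes in $[-\eta,0]$, Legendre duality gives $\Psi\leq\Phi$.

On $D$, put $\cP_D(\ell)=(\theta,0)\cdot\ell^{[m]}+\bar S\ell^{[n]}$. Let $\kappa=\int_x^{x'}(x'-y)\sigma''(y)dy$.

\begin{lem}\label{asymptotics}
As $r\to\infty$,
\[
\cP(\alpha_x,\Phi_r)=\cP(L_{x'})+\kappa r+\eta\,\cP_D(\ell_x)+O(\eta)+O_\varphi(\eta^2)+o(1).
\]
\end{lem}
\begin{proof}
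Let $A=(\alpha_x,\Phi_r)$ and $B=L_{x'}$. Then $A-B=\eta(\Theta,-t)+(0,\gamma_r)$ with $\gamma_r=\Phi_r-v_{x'}+\eta t$. Also
\[
\cP(A)-\cP(B)=(A-B)\cdot\Big(\frac{(\theta,0)}{n!}\sum_{j=0}^mA^jB^{m-j}+\frac{\bar S}{(n+1)!}\sum_{j=0}^nA^jB^{n-j}\Big).
\]
We apply \eqref{restrict} to the term $\eta(\Theta,-t)$. The integrals of $t$ contribute $O(\eta)$. On $D$ we have $A|_D=\ell_x-(0,\eta r)$. The terms independent of $r$ give $\eta\cP_D(\ell_x)+O_\varphi(\eta^2)$. For the coefficient of $r$ we use
\[
\frac1{(p+1)!}\sum_{j=1}^pj\,\Omega_x^{j-1}\Omega_{x'}^{p-j}=\int_0^1u\,\Omega_{x'-u\eta}^{[p-1]}du
\]
with $p=m$ and $p=n$. It equals $\int_x^{x'}(x'-y)(S_D-\bar S)V\,dy=\kappa$.

It remains to integrate $\gamma_r$, which satisfies $0\leq\gamma_r\leq\eta\max\{t-r+C_\varphi,0\}$. On $\{t>r+C_\varphi\}$ the mixed measures involved have bounded density, by \eqref{zones}. The contribution of this region therefore tends to $0$.

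On $\{t<r-C_\varphi\}$ the curvature of $A$ is $T_{x'}$. The classes of $A$ and $B$ differ by $\eta D$. Bound $\pm\theta$ by a multiple of $\alpha_0$ and compare total masses. This shows that each mixed measure has mass $O(\eta)+o(1)$ on $\{t\geq r-C_\varphi\}$. As $\gamma_r=O_\varphi(\eta)$ on $\{|t-r|\leq C_\varphi\}$, that region contributes $O_\varphi(\eta^2)+o(1)$.
\end{proof}

We also need the smooth potentials
\begin{equation}\label{model}
\tilde\Phi_R=\eta\log(|s_D|^2+e^{-R}).
\end{equation}
Put $\chi=|s_D|^2/(|s_D|^2+e^{-R})$. Then $\alpha_x+\ddc\tilde\Phi_R=\alpha_{x+\eta\chi}+\eta\chi(1-\chi)dt\wedge d^ct$. This form is K\"ahler, and its volume form is at most $C\nu$. So the entropy of $\tilde\Phi_R$ relative to $\nu$ is bounded above.

\begin{lem}\label{slope}
For all $r\geq0$ we have $\cM(\alpha_x,\Phi_r)\leq\cM(L_x)+\kappa r$.
\end{lem}
\begin{proof}
The difference $\tilde\Phi_R-\Phi_R$ is bounded independently of $R$. So lemma \ref{asymptotics} and the entropy bound give $\cM(\alpha_x,\tilde\Phi_R)\leq\kappa R+O_\varphi(1)$.

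Join $v_x$ to $\tilde\Phi_R$ by a geodesic on $[0,R]$. At time $r$ it differs from $\Phi_r$ by $O_\varphi(r/R)$. Apply convexity of $\cM$ along this geodesic, let $R\to\infty$, and use lower semicontinuity.
\end{proof}

\subsection{The splitting inequality}
Put
\[
\Lambda(x)=\cM(L_x)=\int_{K_x}\log(\mu/\nu)\,d\mu+\cP(L_x).
\]
This function is locally Lipschitz for $x>0$ and continuous at $0$. Let $M_D(x)$ be the K-energy of $\psi_x$ on $D$, so that
\begin{equation}\label{MD}
\Ent\big((T_x|_D)^{[m]}\,\big|\,\nu_D\big)+\cP_D(\ell_x)=M_D(x)+\sigma''(x)a(x).
\end{equation}

\begin{prop}\label{adjunction}
For almost every $x\in(0,c)$,
\[
-\Lambda'(x)\geq M_D(x)+\sigma''(x)a(x)-V(x)\log a''(x)-C .
\]
\end{prop}
\begin{proof}
Fix a point $x$ where $\Lambda$ is differentiable and $a$ is twice differentiable. By \eqref{zones}, for large $r$ we have
\[
\mu_{\Phi_r}=1_{K_{x'}}\mu+\mu'_r,
\]
where $\mu'_r$ is supported in $\{|t-r|\leq C_\varphi\}$. Lemmas \ref{asymptotics} and \ref{slope} give
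\begin{equation}\label{step}
\Lambda(x)-\Lambda(x')\geq\liminf_{r\to\infty}\Ent(\mu_r'|\nu)+\eta\,\cP_D(\ell_x)-C\eta-O_\varphi(\eta^2).
\end{equation}

We first pass to the limit in $r$. Rescale the normal coordinate of $D$ by $e^{r/2}$ and write $t'=t-r$. The regions where $|t'|$ is bounded converge smoothly to the corresponding regions of the normal bundle $\pi:N\to D$. The form $\nu$ converges to the product of $\nu_D$, $dt'$ and the probability measure on the circle. The functions $\Phi_r+\eta r$ converge locally uniformly to the circle-invariant function
\[
\Psi(z,t')=\max_{x\leq y\leq x'}\big(\psi_y(z)-(y-x)t'\big).
\]
Hence $\mu'_r$ converges weakly to $\mu_\infty=(\pi^*\alpha_x+\ddc\Psi)^{[n]}$. The lower limit in \eqref{step} is at least the entropy of $\mu_\infty$.

We need two properties of $\mu_\infty$. The first is
\[
\pi_*\mu_\infty=\eta\hat\mu,\qquad\hat\mu=\frac1\eta\int_x^{x'}(T_y|_D)^{[m]}dy .
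\]
For a smooth invariant K\"ahler potential on $\mathbb P(N\oplus\mathcal O)$, this is the decomposition of the volume form over the symplectic quotients, whose potentials are the Legendre transforms $\psi_y$. Our $\Psi$ is a uniform limit of such potentials, and both sides are continuous under uniform convergence.

The second is that $\mu_\infty$ is carried by $\{f_-(z)\leq t'\leq f_+(z)\}$, where
\[
f_+=\frac{\psi_x-\psi_{x-\eta}}\eta,\qquad f_-=\frac{\psi_{x'+\eta}-\psi_{x'}}\eta .
\]
Indeed, outside this closed set the maximum defining $\Psi$ is attained at an end point, by concavity. The curvature of $\Psi$ is then pulled back from $D$, and its $n$th power vanishes.

Let $\hat V$ be the mass of $\hat\mu$. Apply Jensen's inequality on the fibres of $\pi$ and then on $D$. This shows that the entropy of $\mu_\infty$ is at least
\begin{equation}\label{jensen}
\eta\Ent(\hat\mu|\nu_D)-\eta\hat V\log\Big(\frac1{\eta\hat V}\int_D(f_+-f_-)d\hat\mu\Big).
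\end{equation}
For every $y\in[x,x']$ we have
\[
\eta(f_+-f_-)\leq B_y(x-\eta-y)+B_y(x'+\eta-y).
\]
By lemma \ref{convex}, the integral of the right hand side against $\pi_y$ is at most $4\eta^2a''(x)+o(\eta^2)$, uniformly in $y$. So the argument of the logarithm in \eqref{jensen} is at most $4a''(x)+o(1)$.

Finally $\hat\mu\to(T_x|_D)^{[m]}$ weakly as $\eta\to0$. Divide \eqref{step} by $\eta$ and let $\eta\to0$. Lower semicontinuity of the entropy and \eqref{MD} give the result.
\end{proof}

Below, $a'(c)$ denotes the left derivative.

\begin{thm}\label{split}
For every $\epsilon>0$ there is a $C_\epsilon$, independent of $\varphi$, such that
\begin{align*}
M_\beta(\varphi)\geq{}&M^c(v_c)+\int_0^cM_D(x)dx+\int_{(0,c)}\sigma\,da'\\
&+\sigma'(c)\Big(a(c)-\frac{\cE(c)}{W(c)}\Big)-\sigma(c)a'(c)-\epsilon\int_0^c|a|-C_\epsilon .
\end{align*}
\end{thm}
\begin{proof}
By \eqref{Mbeta} and \eqref{sigmaprime},
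\[
M_\beta(\varphi)=\Lambda(0)+\sigma'(0)a(0),\qquad\Lambda(c)=M^c(v_c)-\sigma'(c)\cE(c)/W(c).
\]
Integrate proposition \ref{adjunction} over $(0,c)$, and integrate $\sigma''a$ by parts twice. The term $\sigma a'$ tends to $0$ at $x=0$, because $a$ is convex and continuous there.

For the logarithm, put $w=x^2(c-x)^2$ and use $\log a''\leq\epsilon wa''-\log(\epsilon w)$. The function $\log w$ is integrable, and $\int wa''\leq\int w''a\leq C\int|a|$.
\end{proof}

\section{The stable classes}\label{stable}

We prove a slightly more general statement than theorem \ref{criterion} needs, for use in section \ref{unstable}. Let $b$ be continuous on $[0,c]$, with $\int_0^cbV+b(c)W(c)=0$. Define $\sigma_b$ to have the Cauchy data of $\sigma$ at $0$, and $\sigma_b''=\sigma''+bV$. Put
\[
\cB_b(\varphi)=\int_0^cbaV\,dx+b(c)\cE(c).
\]
This functional is unchanged when a constant is added to $\varphi$.

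\begin{prop}\label{lower}
Assume \textnormal{(A)} and \textnormal{(B)}. If $\sigma_b$ is admissible and non-negative on $[0,c]$, then $M_\beta+\cB_b\geq-\epsilon J-C_\epsilon$ for all $\epsilon>0$. If moreover $\sigma_b(x)/x^2$ is bounded below by a positive constant, then $M_\beta+\cB_b$ is coercive.
\end{prop}
\begin{proof}
We have $\sigma_b'(c)=\sigma'(c)-b(c)W(c)$. So adding $\cB_b$ to both sides of theorem \ref{split} replaces $\sigma$ by $\sigma_b$. By (A), (B) and scaling, $M_D(x)\geq-C$.

Normalise $\varphi$ by $\sup v_c=0$, so that $\cE(c)=J(v_c)\geq0$. For $x\geq c$ we have $v_x\leq v_c+(x-c)t$. This bounds the quasi-psh function $v_x$ from above on a fixed open set, and hence everywhere. Thus $a\geq-C$ and $\cE\geq-C$ on $[c,Y]$. By lemma \ref{energy} and convexity,
\begin{equation}\label{margin}
\cE(c)\geq\int_c^YaV-C\geq a(c)\int_c^YV+a'(c)I-C .
\end{equation}
Write $a'(c)=a_+-a_-$ for the decomposition into positive and negative parts. Then \eqref{margin} gives
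\[
a_+\leq\cE(c)/I+C,\qquad|a(c)|\leq C(1+\cE(c)+a_-).
\]
Also $\sigma'_b(c)a(c)\geq-C$. Admissibility therefore provides a $\delta'>0$ with
\begin{equation}\label{final}
M_\beta+\cB_b\geq\delta'\cE(c)+\int_{(0,c)}\sigma_b\,da'+\sigma_b(c)a_--\epsilon\int_0^c|a|-C_\epsilon .
\end{equation}

Put $Q=1+\cE(c)+\int_0^c|a|$. We claim that $Q$ and $1+J(\varphi)$ are comparable.

By concavity, $v_c\geq(1-c/Y)\varphi+(c/Y)v_Y$. The supremum and the mean of these functions differ by $O(1)$, so
\[
\sup\varphi\leq C(1+|\sup v_Y|)\leq C(1+|\cE(Y)|)\leq CQ .
\]
Together with lemma \ref{energy}, this gives $J(\varphi)\leq CQ$.

Conversely, normalise for a moment by $\sup\varphi=0$ instead. Then all $v_x\leq C$, so $a$ and $\cE$ are bounded below. Lemma \ref{energy} now bounds $\int_0^c|a|$, $\cE(c)$ and $|\sup v_c|$ by $C(1+J(\varphi))$. Returning to our normalisation gives $Q\leq C(1+J(\varphi))$.

The first assertion now follows from \eqref{final}. For the second, Taylor's formula at $c$ gives
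\[
\int_0^c|a|\leq C\Big(|a(c)|+|a'(c)|+\int_{(0,c)}x^2\,da'\Big).
\]
So the first three terms on the right of \eqref{final} are at least $Q/C-C$. We conclude by taking $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
Proposition \ref{lower} with $b=0$ gives (1) and the sufficiency in (2).

For the necessity, fix $\eta\in(0,c]$. The computation in lemma \ref{asymptotics} applies equally to the family $v_y\equiv0$ on $[0,\eta]$, for which $\Phi_r=-\eta\min\{t,r\}$. For the potentials \eqref{model} it gives, as $R\to\infty$,
\[
M_\beta(\tilde\Phi_R)\leq\sigma(\eta)R+O(1),\qquad J(\tilde\Phi_R)=R\int_0^\eta(\eta-y)V\,dy+O(1).
\]
Here the term $-\beta(L|_D)^{[n]}$ accounts for $\sigma'(0)\eta R$. Coercivity therefore implies $\sigma(\eta)\geq\epsilon\eta^2$, with $\epsilon>0$ independent of $\eta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(1)]
Put $Y_0=3n(k+1)$. The class $K_X+(k+1)D$ is numerically trivial on $D$. It is positive on curves not contained in $D$, since $K_X-Y_0D$ is ample. So it is nef, and $K_X+yD$ is ample for $-Y_0\leq y<k+1$. In particular $K_X$ is ample, and $X$ has no holomorphic vector fields.

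Take $\beta=1$, $c=s$ and $Y=s+Y_0$. Then $\Omega_c=K_X+D$, and $\Omega_x|_D=zK_D$ with $z=z_0+x/k$. So (A) holds. Condition (B) holds because $D$ is K\"ahler--Einstein. With $v=K_D^{[m]}$ we find
\[
V=vz^m,\qquad S_D=-m/z,\qquad\bar S_c=-n,\qquad\bar S=-n+(1+s)\frac{V(0)}{W(0)},
\]
and $\sigma(x)=kv\,p_s(z)$. In particular $\sigma'(c)>0$, by \eqref{sigmaprime}.

Next we show that $\delta(c)\geq1/n$. Let $u$ be continuous and $\alpha_c$-psh with $\sup u=0$. Since $[\theta]=[\alpha_c]$,
\[
M^c(u)=\Ent(\mu_u|\nu)+G(u)+O(1),\qquad G(u)=E(u)-\int u\,d\mu_u .
\]
The functional $G$ is Aubin's $I-J$, so $G\geq J/n-C$. The measure $\nu/t^2$ has finite mass, so $\Ent(\mu_u|\nu)\geq-2\int\log t\,d\mu_u-C$.

For every $A>0$, the function $w=-A\log(t+C_A)$ is $\alpha_c$-psh of finite energy if $C_A$ is large. Concavity of $E$ gives $E(w)-\int w\,d\mu_u\leq G(u)$. Hence $\int\log t\,d\mu_u\leq G(u)/A+C'_A$, and the bound on $\delta(c)$ follows.

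On $[0,c]$ we have $V\leq v$ and $S_D-\bar S\leq1$, and $c<k$. Therefore
\begin{equation}\label{bounds}
\sigma'(c)\leq(k+1)v,\qquad\sigma(c)\leq k(k+1)v .
\end{equation}
On $[c,Y]$ we have $V\geq v$, so $W(c)\geq vY_0$ and $I\geq vY_0^2/2$. The quantity in the definition of admissibility is thus at most $\frac1{3n}+\frac2{9n^2}<\frac1n$. The criterion now follows from theorem \ref{criterion} and fact (a).

For small $s$, the derivative $\sigma'$ stays close to $v$ on $[0,c]$, so $\sigma>0$ on $(0,c]$. As $s\to k$, we have $z_0\to0$ and $\bar S\to-n$. Then $p_s(z)$ tends to $k\int_0^z(z-\zeta)(n\zeta-m)\zeta^{m-1}d\zeta$, which is negative for small $z>0$.
\end{proof}

\section{The unstable classes}\label{unstable}

From now on $\beta=1$. For $b\in\mathcal C$, the value $b(0)$ is the maximum of $b$, and it is lower semicontinuous under $L^2$ convergence. The remaining terms of $\cL$ are continuous in $L^2$. So a minimising sequence for $\cL(b)+\frac12\|b\|^2$ is bounded in $L^2$ and has $b(0)$ bounded. A subsequence converges to a minimiser $b_*\in\mathcal C$, which is unique by strict convexity.

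The minimiser satisfies $\cL(b)+\langle b_*,b\rangle\geq0$ on $\mathcal C$, with equality for $b=b_*$. Constant $b$ show that $b_*$ has mean $0$. Hence $\sigma_*=\sigma_{b_*}$, and $\cL(b)+\langle b_*,b\rangle=\int_{(0,c]}\sigma_*\,db'$. Taking $b=\max\{y-x,0\}$ and $b=b_*$, we obtain
\begin{equation}\label{complementary}
\sigma_*\geq0\text{ on }[0,c],\qquad b_*\text{ is locally affine on }\{\sigma_*>0\},\qquad\cL(b_*)=-\|b_*\|^2 .
\end{equation}
If $\sigma_*(c)>0$, the middle statement includes the absence of a kink at $c$.

\begin{proof}[Proof of theorem \ref{optimal}]
(1) By proposition \ref{lower}, it suffices to show that $\cB_{b_*}(\varphi)\leq\|b_*\|d_2(0,\varphi)+C$. Lemma \ref{energy} gives
\[
\cB_{b_*}(\varphi)=b_*(0)\cE(0)+\int_0^cb_*'(x)\cE(x)dx+O(1).
\]
Along a smooth path of K\"ahler potentials, the derivative of $\cE(x)$ is $-\int_{K_x}\dot\varphi\,d\mu$, by section \ref{envelopes}. Put $\xi(p)=\sup\{x\leq c:p\in K_x\}$. Omitting the $O(1)$, the right hand side has derivative
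\[
-\int_X\dot\varphi\,b_*(\xi)\,d\mu .
\]
Since $\mu(K_x)=W(x)$, the function $b_*(\xi)$ has norm $\|b_*\|$ in $L^2(\mu)$. The Cauchy--Schwarz inequality and integration along the path give the claim.

(2) By (1) and section \ref{tcs}, $\Upsilon\leq\|b_*\|$. For the converse, let $b\in\mathcal C$ be rational and piecewise linear. We may take $c$ rational in this computation, by lowering it to the last kink of $b$.

Filter $H^0(X,l\Omega)$, for $l$ divisible, by giving weight $-l\,b(j/l)$ to sections that vanish to order $j$ along $D$. After rescaling $b$, this filtration comes from a test configuration, the blow-up of a flag ideal supported on $D\times\{0\}$ \cite{RT}. Since the $\Omega_x$ are ample, Riemann--Roch and the Euler--Maclaurin formula show that the sum of the values $b(j/l)$ over a compatible basis is
\[
l^n\langle b,1\rangle+\frac{l^{n-1}}2\Big(V(0)b(0)+\int_0^cbS_DV+b(c)\bar S_cW(c)\Big)+O(l^{n-2}).
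\]
So the Donaldson--Futaki invariant is $\cL(b)$, and the norm is that of $b$ minus its mean. Approximating $b_*$ uniformly by such functions and using \eqref{complementary} gives $\Upsilon\geq\|b_*\|$.

(3) If $\sigma_*>0$ on $(0,c]$, then $b_*$ is constant by \eqref{complementary}, and so it vanishes. Thus $x_2>0$. If $x_2=c$, we are done because $\delta(c)>0$.

Otherwise $\sigma_*(x_2)=\sigma_*'(x_2)=0$, and $b_*=b_*(c)$ on $[x_2,c]$. On this interval \eqref{sigmaprime} gives $\sigma_*'(x)=(\bar S-b_*(c)-\bar S_x)W(x)$. So $\bar S_{x_2}=\bar S-b_*(c)$, and $\sigma_*(x_2+\cdot)$ is the slope polynomial of $\Omega_{x_2}$ with weight $0$. It is admissible and non-negative, and theorem \ref{criterion}(1) applies.
\end{proof}

\begin{proof}[Proof of corollary \ref{wall}]
By fact (c), $\delta(c)$ has a positive lower bound for $c$ near $c_0$ and classes near $\Omega$. Fix $c>c_0$ so close to $c_0$ that $\sigma(c)$ and $\sigma'(c)$ are positive and small compared with this bound, and $\sigma\geq0$ on $[0,c]$. Then $\sigma$ is admissible for all nearby classes.

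As the class tends to $\Omega$, we have $\sigma\geq0$ on $[0,c_0/2]$ and $\sigma\geq-o(1)$ on $[0,c]$. By \eqref{calL}, \eqref{complementary} and convexity,
\[
\|b_*\|^2\leq o(1)\,|b_*'(c_0/2)|\leq o(1)\,\|b_*\| .
\]
So $\sigma_*-\sigma\to0$ in $C^1$, and $\sigma_*$ is admissible too.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(2)]
We keep the notation from the proof of part (1). As $\sigma$ takes a negative value, $b_*\neq0$. Since $b_*$ is non-increasing with mean $0$, we have $b_*(c)\leq0$. Therefore $\sigma_*'(c)\geq\sigma'(c)>0$. Because $\sigma_*\geq0$, this forces $\sigma_*(c)>0$.

Let $x_1\leq x_2$ be the first and last zeros of $\sigma_*$ in $(0,c)$. On $[x_2,c]$ we have $\sigma_*''=(S_D-\bar S+b_*(c))V\leq v$, with zero Cauchy data at $x_2$. So $\sigma_*$ satisfies the bounds \eqref{bounds} and is admissible. Theorem \ref{optimal} therefore applies.

Suppose that $\sigma_*>0$ between two consecutive zeros in $[x_1,x_2]$. There $b_*$ is affine, so $\sigma_*''/V=-m/z-\bar S+b_*$ is strictly concave. It is non-negative at both ends, since these are minima of the $C^2$ function $\sigma_*$. So $\sigma_*$ is strictly convex between the two zeros, which is absurd. Hence $\sigma_*=0$ on $[x_1,x_2]$. If $x_1<x_2$, then $b_*=\bar S+m/z$ there because $\sigma_*''=0$. If $x_1=x_2$, this interval is a single kink of $b_*$, and no formula is asserted on it.

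Finally, suppose that $x_1=x_2$ along a sequence $s\to k$. Let $z_1$ be the corresponding value of $z$. Then $b_*=b_*(c)+p\max\{z_1-z,0\}$ with $p\geq0$. The condition $\sigma_*''(x_1)\geq0$ gives
\[
m/z_1\leq-\bar S+b_*(c)\leq n .
\]
So $z_1\geq m/n$ and $b_*(c)$ is bounded. The identity $\int_0^{x_1}\sigma_*''=-V(0)<0$ then bounds $p$ from above. Thus $\sigma_*''\leq v(Cz-m)z^{m-1}$ on $[0,x_1]$, with $C$ independent of $s$. As $z_0\to0$, this makes $\sigma_*$ negative at a fixed small value of $z$, contradicting \eqref{complementary}.
\end{proof}

The three intervals in theorem \ref{main}(2) correspond to the parts of Donaldson's picture. Over $[0,x_1]$, the Calabi ansatz with momentum profile $\sigma_*/V$ has affine scalar curvature $\bar S-b_*$. It gives an extremal metric on the normal bundle of $D$, which is complete because $\sigma_*$ has a multiple zero at $x_1$ \cite{HS}. Over $[x_1,x_2]$ the profile vanishes, which corresponds to a collapsing circle. What remains is $X\setminus D$ in the class $\Omega-x_2D$, with weight $0$ along the cut.

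\end{document}
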